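\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\hc}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\s}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\logarea}{Logarea}

\begin{document}
\title{Growth and Hausdorff dimension of escaping sets of Speiser functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the growth of a meromorphic function with finitely many singular values restricts the Hausdorff dimension of its escaping set. Among such functions of any fixed growth, the dimension takes precisely the values in $[0,\min\{2,\lambda-1\}]$, where $\lambda$ is the logarithmic order. The examples are obtained from triangulations of a cylinder by means of quasiconformal mappings. We also find the range of the dimension when the multiplicity of the poles is prescribed, and show that $(\log r)^3$ is, up to a constant factor, the slowest growth which allows an escaping set of positive area.
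\end{abstract}

\section{Introduction and main results}

Let $f$ be transcendental and meromorphic in the plane, with iterates $f^n$. Its \emph{escaping set}
$$\I(f)=\{z\in\C:\ f^n(z)\text{ is defined for all $n$ and } f^n(z)\to\infty\}$$
is never empty, and its boundary is the Julia set \cite{Er89,Do}. The critical and asymptotic values of $f$ in $\hc$ are its \emph{singular values}. We write $f\in\B$ (the \emph{Eremenko--Lyubich class}) if the finite singular values form a bounded set, $f\in\s$ (the \emph{Speiser class}) if there are finitely many singular values, and $f\in\s_q$ if there are exactly $q$ of them. Hausdorff dimension is denoted by $\dim$.

Bergweiler and Kotus \cite{BK} proved that if $f\in\B$ has order $\rho$, if $\infty$ is not an asymptotic value, and if the poles have multiplicity at most $M$, then
\begin{equation}\label{BK}
\dim\I(f)\le\frac{2M\rho}{2+M\rho}.
\end{equation}
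(For $\rho=\infty$ we read the right-hand side as $2$.) Their examples show that every dimension in $[0,2]$ occurs in $\B$. Aspenberg and Cui \cite{AC1} obtained the same range in the smaller class.

\begin{thma}[Aspenberg, Cui]
$$\{\dim\I(f):\ f\in\s\}=[0,2].$$
\end{thma}

They later replaced $\s$ by $\s_4$ \cite{AC2}. Bergweiler and Cui \cite{BC} replaced it by $\s_3$, showed that equality in \eqref{BK} occurs in $\s_3$ for all $M$ and $\rho$, and also described the possible pairs of dimensions of the escaping set and the Julia set. They used a formula of Mayer and Urba\'nski \cite{MU} for $\dim\I(f)$ in the case of bounded multiplicities. Recently Fu and Su \cite{FS} realised every dimension in $[1,2]$ by entire Speiser functions.

In all these constructions, positive dimension comes with positive order. We shall see that the real restriction imposed by growth lies on a much smaller scale, that of the \emph{logarithmic order}
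$$\lambda(f)=\limsup_{r\to\infty}\frac{\log T(r,f)}{\log\log r},$$
where $T(r,f)$ is the Nevanlinna characteristic. By work of Langley (see \cite{La,Er04}), $\liminf T(r,f)/(\log r)^2>0$ for $f\in\s$, so that $\lambda(f)\ge2$. Eremenko \cite{Er04} showed that the least value of this lower limit in $\s_3$ is
$$c_0=\frac{\sqrt3}{2\pi}.$$

We say that two increasing functions have \emph{the same growth}, and write $T_1\approx T_2$, if for every $\varepsilon>0$ and all large $r$,
$$T_1(r)\le(1+\varepsilon)T_2((1+\varepsilon)r)\quad\text{and}\quad T_2(r)\le(1+\varepsilon)T_1((1+\varepsilon)r).$$
This relation preserves the order, the lower order, the type, and their logarithmic analogues. If $T(2r,g)=O(T(r,g))$, then by convexity $T(r,f)\approx T(r,g)$ simply means $T(r,f)\sim T(r,g)$. Our main result gives the form which Theorem~A takes for each growth occurring in $\s$.

\begin{theorem}\label{main}
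For every $g\in\s$,
$$\{\dim\I(f):\ f\in\s,\ T(r,f)\approx T(r,g)\}=\big[0,\min\{2,\lambda(g)-1\}\big].$$
The same is true with $\s_3$ in place of $\s$, for both $f$ and $g$.
\end{theorem}

Thus the whole interval $[0,2]$ is attained within a given growth if and only if the logarithmic order is at least $3$. For Eremenko's minimal growth $T(r,f)\sim c_0(\log r)^2$, the range is $[0,1]$. One inclusion in Theorem~\ref{main} holds in the class $\B$, without assumptions on poles or asymptotic values.

\begin{theorem}\label{upper}
If $f\in\B$, then $\dim\I(f)\le\lambda(f)-1$. If moreover $\lambda(f)<2$, then $\dim\I(f)=0$.
\end{theorem}

For the other inclusion we prescribe growth and dimension simultaneously. Given $c>0$, call $\varphi:[0,\infty)\to[0,\infty)$ \emph{$c$-admissible} if $\varphi(x)=cx^2+\psi(x)$, where $\psi$ is convex and non-decreasing and $\psi(0)=0$. The growth of every Speiser function has the form $\varphi(\log r)$ with such a $\varphi$; see Lemma~\ref{growth}.

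\begin{theorem}\label{exist}
Let $\varphi$ be $c$-admissible, and let $\rho$ and $\lambda$ be the order and the logarithmic order of $\varphi(\log r)$.
\begin{itemize}
\item[$(1)$] If $0\le d\le\min\{2,\lambda-1\}$, there is $f\in\s$ with $T(r,f)\approx\varphi(\log r)$ and $\dim\I(f)=d$.
\item[$(2)$] If $M\in\mathbb N$ and $0\le d\le 2M\rho/(2+M\rho)$, there is such an $f$ all of whose poles have multiplicity $M$.
\end{itemize}
These functions have no asymptotic values and at most four critical values. They belong to $\s_3$ if $c\ge c_0$ in case $(1)$, and if $c\ge Mc_0$ in case $(2)$.
\end{theorem}

The interval in (2) cannot be enlarged, by \eqref{BK}. For example, for $0<\rho<\infty$ each of its points is attained by some $f\in\s_3$ with $T(r,f)\sim r^\rho$; the examples in \cite{BC} give its right endpoint.

At the critical logarithmic order $3$ there is also a threshold for area. A function in $\B$ which does not have the asymptotic value $\infty$ and whose escaping set has positive area was first constructed in \cite[Theorem 1.4]{BK}.

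\begin{theorem}\label{area}
There is an absolute constant $\varepsilon_0>0$ such that $\I(f)$ has zero area whenever $f\in\B$ and $T(r,f)\le\varepsilon_0(\log r)^3$ for large $r$. On the other hand, there is $f\in\s_3$ with $T(r,f)=O((\log r)^3)$ for which $\I(f)$ has positive area.
\end{theorem}

Finally, Theorem~\ref{main} becomes false if $\approx$ is replaced by $\sim$.

\begin{proposition}\label{sim}
Let $g(z)=\wp(\exp(e^z))\in\s$, where $\wp$ is a Weierstra{\ss} elliptic function. If $f\in\s$ and $T(r,f)\sim T(r,g)$, then $\dim\I(f)\ge1$.
\end{proposition}

We do not decide whether $\sim$ may be used for those $g$ of finite order which fail to satisfy $T(2r,g)=O(T(r,g))$.

\medskip
\noindent\emph{Structure of the article.} Section~\ref{pre} collects facts on growth and on quasiconformal mappings, and two criteria for dimension. The functions are constructed in Section~\ref{con}. The results stated above are proved in Section~\ref{dim}.

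\section{Some preliminaries}\label{pre}

The exponential map identifies the cylinder $\mathcal C=\C/2\pi i\Z$ with $\C\setminus\{0\}$. Unless stated otherwise, distances and diameters in $\C\setminus\{0\}$ refer to the resulting metric $|dz|/|z|$, and integrals are taken with respect to its area, $\logarea$. We put $\|f'(z)\|=|zf'(z)/f(z)|$. The letter $C$ denotes positive constants which may change from line to line, and $a\asymp b$ means $a/C\le b\le Ca$.

Let $n(r,w)$ be the number of $w$-points of $f$ in $\{|z|\le r\}$. The first fundamental theorem (see \cite{GO}) gives, uniformly in $w\in\hc$,
\begin{equation}\label{fft}
n(e^x,w)\le\frac{T(e^{2x},f)+O(1)}{x}.
\end{equation}
Integrating that theorem against a probability measure $\mu$ on $\hc$ whose chordal logarithmic potential is bounded, one obtains
\begin{equation}\label{mean}
T(e^x,f)=\int_0^x\!\int n(e^y,w)\,d\mu(w)\,dy+O(1).
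\end{equation}
The next lemma is the length--area argument of \cite{Er04}, in the form that we need.

\begin{lemma}\label{growth}
If $g\in\s$, then $T(e^x,g)=\varphi(x)+O(x)$, where $\varphi$ is $c$-admissible for some $c>0$. If $g\in\s_3$, one can take $c=c_0$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set which contains the singular values and has at least three points. Call a closed curve in $\hc\setminus S$ \emph{peripheral} if it is freely homotopic in $\hc\setminus S$ to a curve in a disk containing at most one point of $S$. Each component of the preimage of such a disk is simply connected and contains at most one point of $g^{-1}(S)$. Lifting the homotopy, we see that a circle with peripheral image surrounds at most one point of the infinite set $g^{-1}(S)$. So, for large $x$, the image of $\{|z|=e^x\}$ is not peripheral if it avoids $S$.

Take a conformal metric on $\hc$ of area $a$ in which all non-peripheral curves have length at least $b>0$; the spherical metric will do. Let $\mu$ be its normalised area and $A(x)=\int n(e^x,w)\,d\mu(w)$. By the Cauchy--Schwarz inequality, $A'(x)\ge b^2/(2\pi a)=:2c$ for almost all large $x$. Hence $A(x)-2cx$ is eventually non-decreasing, and the first claim follows from \eqref{mean}.

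If $S$ has three points, use instead the double of an equilateral triangle of side $1$ with vertices at $S$. Then $a=\sqrt3/2$, and it suffices to show that $b=\sqrt3$ is allowed. This surface is the quotient of $\C$ by the group generated by the rotations of order three about the vertices of the unit triangular lattice. A closed curve in $\hc\setminus S$ of length less than $\sqrt3$ lifts to a curve invariant under some element $\gamma$ of the group, and $|\gamma(q)-q|<\sqrt3$ at all its points $q$. Thus $\gamma$ is not a non-trivial translation. If $\gamma$ is a rotation about a vertex, the lift lies in the open unit disk about this vertex. If $\gamma$ is the identity, the lift is closed and lies in an open disk of radius $1/2$. In either case the disk contains at most one vertex, and a radial contraction shows that the curve is peripheral.
\end{proof}

\noindent\emph{Quasiconformal mappings.} We use the following standard estimates; see \cite{AIM,LV}. The first two follow from quasisymmetry and the conformal invariance of moduli, and the third from the area distortion theorem.

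\begin{lemma}\label{qc}
For every $K$ there are $C>0$ and $\alpha\in(0,1)$ such that each $K$-quasiconformal map $\Phi:\C\to\C$ with $\Phi(0)=0$ has these properties.
\begin{itemize}
\item[(a)] If $\delta=\dist(z,z')\le1$, then $\delta^K/C\le\dist(\Phi(z),\Phi(z'))\le C\delta^{1/K}$.
\item[(b)] If $x=\log|z'/z|\ge0$, then $x/K-C\le\log|\Phi(z')/\Phi(z)|\le Kx+C$. If $\Phi$ is conformal in $\{\zeta:|z|<|\zeta|<|z'|\}$, the bounds improve to $x\mp C$.
\item[(c)] If $E$ is measurable and $\diam E\le1$, then $\logarea\Phi(E)\le C(\logarea E)^\alpha$.
\end{itemize}
\end{lemma}

If in addition $\Phi$ is conformal outside a set of finite logarithmic area, then $\Phi(z)\sim az$ as $z\to\infty$ for some $a\ne0$. This is the Teichm\"uller--Wittich--Belinskii theorem \cite{LV}.

\medskip
\noindent\emph{Inverse branches.} Let $f\in\B$, and choose $R_0>1$ so that the finite singular values lie in $\{|w|<R_0/2\}$. Put $H=\{\re\omega>\log R_0\}$. If $\infty$ is an asymptotic value, there is a univalent $\Psi:H\to\C$ with $f\circ\Psi=\exp$. Koebe's theorem gives $\Psi(\omega+2\pi ik)=O(k^4)$ for fixed $\omega$, so $f$ has positive order and $\lambda(f)=\infty$.

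For the rest of this section, suppose that $\infty$ is not an asymptotic value. Each component $U_j$ of $f^{-1}(\{R_0<|w|\le\infty\})$ is then bounded and contains exactly one pole $a_j$, of multiplicity $m_j$ say, and there is a conformal map $\psi_j:\D\to U_j$ with $f(\psi_j(\zeta))=R_0\zeta^{-m_j}$; see \cite[Sections 2 and 3]{BK}. Only finitely many $U_j$ meet a given bounded set. We discard those meeting $\overline\D$, and put
$$\chi_j=\log\psi_j,\qquad\beta_j=|\chi_j'(0)|.$$
Thus $\beta_j$ is comparable to the radius of the largest disk about $\chi_j(0)$ in $\chi_j(\D)$. As $\psi_j$ omits $0$, Koebe's theorem gives $|\chi_j'(\zeta)|\le4/(1-|\zeta|^2)$. By a \emph{branch} we mean a map $F:H\to\C$ of the form
$$F(\omega)=\chi_j(\zeta),\qquad\zeta=\exp\Big(-\frac{\omega-\log R_0+2\pi il}{m_j}\Big),\quad l\in\Z,$$
with any determination of $\chi_j$. Then $f(e^{F(\omega)})=e^\omega$ and $|F'(\omega)|=1/\|f'(e^{F(\omega)})\|$. With $y_0=\re\omega-\log R_0$,
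\begin{equation}\label{EL}
|F'(\omega)|=\frac{|\zeta\chi_j'(\zeta)|}{m_j}\le\frac{2}{m_j\sinh(y_0/m_j)}\le\frac2{y_0}.
\end{equation}
The last bound is the expansion estimate of Eremenko and Lyubich \cite{EL}. Koebe's theorem also gives
\begin{equation}\label{near}
|F'(\omega)|\asymp\frac{\beta_j|\zeta|}{m_j}\quad\text{and}\quad|F(\omega)-\chi_j(0)|\le C|\zeta|\qquad\text{if }|\zeta|\le\tfrac12,
\end{equation}
with absolute constants.

\medskip
\noindent\emph{Criteria for dimension.} Let $R\ge e^{10}R_0^4$ be so large that the discarded components lie in $\{|z|<R\}$. For $R<|w|<\infty$ put
$$\LL_tu(w)=\sum_{f(z)=w,\ |z|>R}\frac{u(z)}{\|f'(z)\|^t}.$$
The first criterion is a weighted version of the usual covering argument, as in \cite{BK}.

\begin{lemma}\label{U}
Let $u$ be a function on $\{|z|>R\}$ which has a positive lower bound on each bounded set and satisfies $u(z)\le(\log|z|)^{-s}$ for some $s>1$. If $\LL_tu\le u/2$, then $\I(f)$ has zero $t$-dimensional Hausdorff measure.
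\end{lemma}

\begin{proof}
Let $E$ be a bounded set of points whose orbits stay in $\{e^3R<|z|<\infty\}$. Countably many iterated preimages of such sets cover $\I(f)$, so it suffices to treat $E$. Choose a $1$-dense subset $W$ of $\{|w|>e^3R\}$ with $\sum_{w\in W}u(w)<\infty$.

Given $z\in E$ and $n\ge1$, pull back the disk of radius $2$ about $f^n(z)$ along the orbit. By \eqref{EL} each step is univalent and contracts by at least $1/2$, so all pullbacks lie in $\{|z|>R\}$. By Koebe's theorem the last one contains a point $z'$ with $f^n(z')\in W$ and
$$\dist(z,z')\le C/\|(f^n)'(z')\|\le C2^{-n}.$$
The points $z'$ lie in a fixed bounded set. Hence $E$ is covered by disks for which the sum of the $t$-th powers of the radii is at most
$C\sum_{W}\LL_t^nu\le C2^{-n}\sum_Wu$, and this tends to $0$.
\end{proof}

The second criterion uses non-autonomous iterated function systems, following an idea of \cite{MU}; see also \cite{RU}.

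\begin{lemma}\label{L}
Let $t>0$. Suppose that every right half-plane contains a closed rectangle $P$ of height $\pi$, with sides parallel to the axes, for which there is a finite set $\F$ of branches mapping $P$ into its interior and satisfying
$$\sum_{F\in\F}\min_P|F'|^t\ge1.$$
Then $\dim\I(f)\ge t$.
\end{lemma}

\begin{proof}
Take such pairs $(P_\nu,\F_\nu)$ with $\min\re P_\nu\to\infty$. As the $U_j$ are bounded and tend to $\infty$, we have $\inf\re F(H)\to\infty$ uniformly for $F\in\F_\nu$. So we may assume that all $P_\nu$ and all these $F(H)$ lie in a half-plane where every branch satisfies $|F'|\le1/2$. The iterates of any $F\in\F_\nu$ converge there to an interior point of $P_\nu$. Hence one of them, call it $L_\nu$, maps $P_{\nu+1}$ into the interior of $P_\nu$. Since $\exp$ is injective on $P_\nu$, compositions of branches are univalent on $P_\nu$, and the sets $F(P_\nu)$, $F\in\F_\nu$, are disjoint.

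Consider the infinite words consisting of $n_1$ letters from $\F_1$, then $L_1$, then $n_2$ letters from $\F_2$, then $L_2$, and so on. Each word determines nested images of rectangles, which shrink to a point $\omega$ with $e^\omega\in\I(f)$. Choose the letters independently, giving $F\in\F_\nu$ a probability at most $\min_{P_\nu}|F'|^t$, and let $\mu$ be the distribution of $\omega$.

Let $\Psi$ be the composition of an initial part of the word of $\omega$ which is followed by a letter from $\F_\nu$. Let $r$ be the product of the minimal moduli of the derivatives of its letters, each on its own rectangle. By Koebe's theorem $D(\omega,\delta_\nu r)\subset\Psi(P_\nu)$, where $4\delta_\nu$ is the least distance from a set $F(P_\nu)$ to $\partial P_\nu$. Thus
$$\mu(D(\omega,\delta_\nu r))\le C_\nu r^t,$$
where $C_\nu$ depends only on $L_1,\dots,L_{\nu-1}$. On passing to the next such initial part, the radius is multiplied by at least some $\eta_\nu>0$. The numbers $\delta_\nu,C_\nu,\eta_\nu$ do not depend on $n_1,n_2,\dots$, whereas $r\le2^{-n_{\nu-1}}$. If $n_\nu$ increases fast enough, it follows that $\mu(D(\omega,s))\le s^{t-o(1)}$ as $s\to0$. The mass distribution principle completes the proof.
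\end{proof}

For poles of fixed multiplicity we can instead use the main result of \cite{MU}. In our notation it reads as follows.

\begin{theorem}[Mayer, Urba\'nski]\label{MU}
Let $f\in\B$. Suppose that $\infty$ is not an asymptotic value and that all poles have multiplicity $M$. Then $\dim\I(f)$ is the infimum of the $t>0$ for which $\sum_j\beta_j^t|a_j|^{-t/M}<\infty$.
\end{theorem}

\section{Construction of Speiser functions}\label{con}

We start from an elliptic function of $\log z$, as in \cite{La,Er04}, and modify it in two ways. Poles of multiplicity slightly less than $\log|z|$ will produce the dimension. Geometrically shrinking clusters of poles will produce the growth without affecting the dimension. As in \cite{AC1}, we build a quasi-meromorphic map and then straighten it. Describing such maps by triangulations is classical; for related modern constructions see \cite{Bi,BR}.

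\subsection{A quasiconformal surgery -- maps defined by tilings}\label{tilings}

Put $\sigma=2\pi/\sqrt3$. The lattice $2^{-n}\sigma(\Z+e^{i\pi/3}\Z)$ contains $2\pi i$, so it divides $\mathcal C$ into equilateral \emph{triangles of generation $n$}. We label the vertex $2^{-n}\sigma(a+be^{i\pi/3})$ by $-1$, $\infty$ or $1$ according as $(-1)^n(a-b)\equiv0$, $1$ or $2$ modulo $3$. The label is well defined on $\mathcal C$ and independent of $n$, and every triangle carries all three labels.

Let $Z_0$ be the closed curve formed by the two edges joining $0$, $\sigma e^{i\pi/3}$ and $2\pi i$, and let $Z_k=Z_0+3\sigma k$. The vertices of $Z_k$ have labels $\pm1$. For $k\ge0$, the \emph{block} $B_k$ is the closed annulus between $Z_k$ and $Z_{k+1}$. It consists of twelve triangles of generation $0$.

A \emph{marking} is a locally bounded function $\Lambda:\mathcal C\to\{0,1,2,\dots\}$ vanishing outside $\bigcup_{k\ge1}B_k$. A triangle $\Delta$ of generation $n$ is \emph{split} if
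$$\Lambda(p)>n\quad\text{for some $p$ with }\dist(p,\Delta)\le\sigma2^{-n}.$$
A triangle which is split on account of a point of $B_k$ lies strictly between $Z_{k-1}$ and $Z_{k+2}$. If a triangle of generation $n+1$ is split, then so is every triangle of generation $n$ meeting it. Hence the maximal unsplit triangles, which we call \emph{cells}, form a locally finite decomposition of $\mathcal C$, and cells which meet differ in generation by at most one.

Whenever the midpoint of a side of a cell is a vertex of a neighbouring cell, we draw inside the first cell the circular arc joining the ends of this side at an angle $\pi/12$. It cuts off a curvilinear triangle whose vertices are the two ends and the midpoint. The region to the left of $Z_0$ corresponds to a neighbourhood of the origin of $\C$. We label the origin by $\infty$ and join it radially to the two vertices of $Z_0$. The plane is now divided, edge to edge, into triangular \emph{tiles} of finitely many shapes, each carrying three different labels.

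Map each tile onto an equilateral triangle by an orientation-preserving bi-Lipschitz map which takes vertices to vertices and has constant speed on each edge. (On the two radial edges we use Euclidean length.) We use one map for each shape, and similarities for equilateral tiles. Then apply the conformal map onto the upper or lower half-plane which sends each vertex to its label. By the symmetry of the equilateral triangle, the results agree on common edges. They define a quasi-meromorphic map $G:\C\to\hc$ whose dilatation has an absolute bound. Tiles with a common edge are mapped onto opposite half-planes. We need two modifications of $G$.

\medskip
\noindent\emph{Inserting a pole.} Let $\Delta$ be a triangle of generation $n$, and suppose that all cells meeting $\partial\Delta$ have generation $n+2e$, where $e\ge1$. Put $m=4^e$. Let $h:\Delta\to\overline\D$ be an orientation-preserving bi-Lipschitz map, fixed up to similarity, which has constant speed on $\partial\Delta$ and sends the vertex labelled $\infty$ to $1$. Transfer the labels of the vertices of $\Delta$ to the cube roots of unity, and label $0$ by $\infty$. The two radii to $e^{\pm2\pi i/3}$ and the circular arc joining these points through $1/2$ divide $\overline\D$ into three tiles. Let $Q:\overline\D\to\hc$ be the map defined by them as above. Then $|Q(\zeta)|\asymp|\zeta|^{-3}$ near $0$.

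Since $m\equiv1$ modulo $3$, the labels of the $3m$ vertices on $\partial\Delta$ repeat in the same cyclic order as those of the three corners. Therefore $Q(h^m)=G$ on $\partial\Delta$, where $h^m$ is the $m$-th power, and we may replace $G$ by $Q(h^m)$ in $\Delta$. This divides $\Delta$ into $3m$ new tiles and creates an \emph{inserted pole} of multiplicity $m$ at $h^{-1}(0)$. The dilatation, and the number of tiles at every other vertex, remain bounded independently of $m$.

\medskip
\noindent\emph{Idle blocks.} Call a block \emph{idle} if it meets no split triangle. Given $0<c\le c_0$, we arrange the following.
\begin{itemize}
\item[$(*)$] On the idle blocks $G=W\circ\vartheta$, where $W$ is elliptic and $\vartheta$ is a fixed quasiconformal map of $\mathcal C$ with $\vartheta(p+3\sigma)=\vartheta(p)+\ell$, $\ell>0$. Each idle block contains $2c\ell$ preimages of every non-real value.
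\end{itemize}
For $c=c_0$ this already holds, with $\vartheta$ the identity and $\ell=3\sigma$.

For $c<c_0$ let $\ell=1/c$ and $W(\tau)=a\wp(\tau-\ell/2)+b$, where $\wp$ has periods $\ell$ and $2\pi i$, and where $W(0)=-1$ and $W(\pi i)=1$. The critical values of $W$ are $\pm1$, $\infty$ and a real number $v\notin[-1,1]$. Each half of the circle $\{\re\tau=0\}$ is mapped by $W$ onto $[-1,1]$, just as each edge of $Z_0$ is by $G$. So $W\circ\vartheta=G$ defines an orientation-preserving homeomorphism $\vartheta$ of $Z_0$ onto this circle. It is a diffeomorphism except at the two vertices, where it behaves like $\pm|s|^{3/2}$ in the arc length $s$. Hence it is quasisymmetric. Define $\vartheta$ on $Z_1$ by the relation in $(*)$, extend it quasiconformally to $B_0$ (see \cite[Section 2.3]{BF}), and continue it by the same relation. We replace $G$ by $W\circ\vartheta$ on every idle block. Such a block then consists of four tiles, each mapped onto a half-plane.

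\medskip
With these modifications $G$ is $K$-quasi-meromorphic, where $K$ depends only on $c$. Thus $G=f\circ\Phi$, with $f$ transcendental meromorphic and $\Phi$ a $K$-quasiconformal map of $\C$ fixing $0$. Until further notice $\Phi$ also fixes $1$. We call $\log|\Phi(p)|$ the \emph{height} of $p$.

Each component of the preimage of a small disk under $G$ lies in finitely many tiles. So $f$ has no asymptotic values. Its critical values lie in $\{\pm1,\infty\}$ if $c=c_0$, and in $\{\pm1,\infty,v\}$ otherwise. There are at least three of them, because a transcendental function with only two singular values has asymptotic values. The poles which are not inserted have multiplicity at most an absolute constant $M_0$.

\subsection{Speiser functions of prescribed growth}\label{presc}

Let $\varphi(x)=cx^2+\psi(x)$ be $c$-admissible. If $c>c_0$, we move $(c-c_0)x^2$ into $\psi$, so we may assume that $c\le c_0$. Note that $\varphi(x)/x$ increases to $\infty$.

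We first approximate the right derivative $\psi'$ by a step function with few jumps. Put $y_1=3$ and $y_{i+1}=y_i+1/\log y_i$. Let $S=0$ to the left of $y_1$. On $[y_i,y_{i+1})$, let $S$ be the largest element of $\{0\}\cup\{\lfloor e^{\sqrt n}\rfloor:n\ge1\}$ not exceeding $\psi'(y_i)$. Then for every $\varepsilon\in(0,1)$,
\begin{equation}\label{step}
(1-\varepsilon)\psi'(x-\varepsilon)-O(1)\le S(x)\le\psi'(x).
\end{equation}
Let $x_1<x_2<\cdots$ be the jumps of $S$, if any, let $N_l$ be their sizes, and let $J(x)$ be the number of $x_l\le x$. There are $O(\log x)$ jumps in $[x,x+1]$, and $\psi'(x-2)\le\varphi(x-1)$. Hence, for each fixed $C$,
\begin{equation}\label{J}
J(x)=O(x\log x)\quad\text{and}\quad J(x+C)=O\big((\log\varphi(x-1))^2\big).
\end{equation}

The dimension will be governed by a sequence, empty or infinite, of triples $(X_\nu,\kappa_\nu,m_\nu)$. Here $X_\nu>1$, $\kappa_\nu\in\mathbb N$ and $m_\nu=4^{e_\nu}$ with $e_\nu\in\mathbb N$, and we require
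\begin{equation}\label{data}
X_{\nu+1}\ge4X_\nu^2,\quad\kappa_\nu=o(X_\nu),\quad m_\nu\ge\sqrt{X_\nu},\quad\kappa_\nu m_\nu\le2^{-\nu}\frac{\varphi(X_\nu)}{X_\nu}.
\end{equation}
We are free to drop finitely many terms. Fix a triangle $\Delta_0\subset B_0$, of generation $n_0$ say, whose distance from $\partial B_0$ and from the real axis exceeds $10\diam\Delta_0$. Put $\Delta_k=\Delta_0+3\sigma k$. To make $B_k$ \emph{$\nu$-special} means one of the following, the same choice being used throughout.
\begin{itemize}
\item[(I)] Put $\Lambda=n_0+2e_\nu$ on $\partial\Delta_k$, and insert a pole of multiplicity $m_\nu$ in $\Delta_k$.
\item[(II)] Put $\Lambda=n_0+e_\nu$ on $\Delta_k$. Then $\Delta_k$ consists of $m_\nu$ equal tiles, and $G$ is meromorphic in its interior.
\end{itemize}
Either operation creates $O(m_\nu)$ tiles. All other marks will lie on the real axis, so they do not interfere with it.

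\medskip
\noindent\emph{The first marking.} We treat the blocks $B_1,B_2,\dots$ in turn. When $B_k$ is reached, let $G_k=f_k\circ\Phi_k$ be the map given by the decisions made so far, with no further marks. Let $\xi_k$ be the height of the point $3\sigma k\in B_k$ with respect to $\Phi_k$. Whatever is decided afterwards, the resulting map $G^*=f^*\circ\Phi^*$ satisfies
\begin{equation}\label{predict}
\big|\log|\Phi^*(p)|-\xi_k\big|\le C_0\qquad\text{for }p\in B_k,
\end{equation}
where $C_0$ depends only on $c$. Indeed, $G^*=G_k$ to the left of $Z_{k-1}$. So $\Phi^*\circ\Phi_k^{-1}$ is $K^2$-quasiconformal, fixes $0$ and $1$, and is conformal for $\log|z|<\xi_k-C$. Now \eqref{predict} follows from Lemma~\ref{qc}(a) and (b).

The decisions are made by two rules.
\begin{itemize}
\item If $|\xi_k-x_l|\le C_0$ for some $l$, call $B_k$ \emph{active} and put $s_k=\lceil\log_2\log(k+2)\rceil$. The vertices of generation $s_k$ on $[3\sigma k,3\sigma(k+1))$ are called \emph{sites}, and we put $\Lambda=4^{s_k}$ at each of them. This creates $O((\log(k+2))^3)$ tiles.
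\item Starting from the first block with $\xi_k\ge X_\nu+\sqrt{X_\nu}$, we make $\kappa_\nu$ consecutive blocks $\nu$-special.
\end{itemize}
By \eqref{predict} and Lemma~\ref{qc}(b), we have $\xi_k\asymp k$ for large $k$, and an interval of length one contains boundedly many $\xi_k$. The $\nu$-special blocks have heights $X_\nu+\sqrt{X_\nu}+O(\kappa_\nu)$. In particular, once finitely many triples have been dropped, no block is special for two values of $\nu$.

Let $E(x)$ be the number of tiles in the non-idle blocks which contain a point of height at most $x+1$. By \eqref{J} and \eqref{data},
\begin{equation}\label{E}
E(x)\le C\Big(1+J(x+C)(\log x)^3+\sum_{X_\nu\le x-1}\kappa_\nu m_\nu\Big)=o\Big(\frac{\varphi(x-1)}x\Big).
\end{equation}
On the $\vartheta$-image of a run of $n$ consecutive idle blocks, $\Phi^*\circ\vartheta^{-1}$ is conformal. By Lemma~\ref{qc}(b) the height increases by $n\ell+O(1)$ along the run, and by $(*)$ the run contains $2cn\ell$ preimages of each non-real $w$. Consequently, uniformly for non-real $w$,
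\begin{equation}\label{base}
\#\{p:\ G^*(p)=w,\ \log|\Phi^*(p)|\le x\}=2cx+O(E(x)+1).
\end{equation}

\medskip
\noindent\emph{Adding the clusters.} For large $l$, some point of the positive real axis of $\mathcal C$ has height $x_l$. Its block is active by \eqref{predict}. Since $s_k\to\infty$, Lemma~\ref{qc}(a) gives a site $p_l$ of height $x_l+o(1)$. Let $D_l$ be the disk about $p_l$ of radius $4\sigma2^{-\Lambda(p_l)}$. We ignore finitely many $l$. Then $D_l$ is much smaller than its distance to all other marked points, and two such disks are equal or disjoint.

Increasing $\Lambda(p_l)$ by one splits the $24$ triangles of a regular hexagon centred at $p_l$ and produces $12$ arcs along its boundary. This adds $84$ tiles and changes the map only in $D_l$. As the boundary values are unchanged, the numbers of tiles over the two half-planes increase equally. So every non-real value gains $42$ preimages. The same is true of each further increase.

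For each $l$ we increase $\Lambda(p_l)$ by $\lfloor N_l/42\rfloor$, adding the increments if a site is used more than once. Let $G=f\circ\Phi$ be the resulting map. Then $\Phi\circ(\Phi^*)^{-1}$ is conformal outside $\bigcup_l\Phi^*(\overline{D_l})$. By Lemma~\ref{qc}(c), the logarithmic area of this set is at most $C\sum_k2^{s_k}2^{-2\alpha4^{s_k}}<\infty$. By the Teichm\"uller--Wittich--Belinskii theorem we may multiply $\Phi$ by a constant, rescaling $f$ accordingly, so that
\begin{equation}\label{twb}
\log|\Phi(p)|=\log|\Phi^*(p)|+o(1)\qquad\text{as }p\to\infty.
\end{equation}
This completes the definition of $f$.

\begin{proposition}\label{Tf}
$T(r,f)\approx\varphi(\log r)$.
\end{proposition}

\begin{proof}
Let $0<\varepsilon<1/2$. Each $D_l$ meets boundedly many tiles of $G^*$, and its points have height $x_l+o(1)$. Thus \eqref{J} and \eqref{E}--\eqref{twb} give, uniformly for non-real $w$,
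$$S(x-\varepsilon)-o\Big(\frac{\varphi(x-1)}x\Big)\le n(e^x,w)-2cx\le S(x+\varepsilon)+o\Big(\frac{\varphi(x-1)}x\Big).$$
We integrate, using \eqref{step} and \eqref{mean} with the spherical measure, and obtain
$$(1-\varepsilon)\varphi(x-2\varepsilon)-o(\varphi(x-1))\le T(e^x,f)\le\varphi(x+\varepsilon)+o(\varphi(x-1)).$$
Since $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

\noindent\emph{Sizes of tiles.} Call a tile \emph{$\nu$-special} if it lies in a $\nu$-special block or in a block next to one, and meets no $D_l$. By \eqref{data} there are $O(\kappa_\nu m_\nu)$ such tiles. For large $\nu$ their heights lie in an interval $[X_\nu,X_\nu']$ with $X_\nu'\sim X_\nu$. Call the remaining tiles \emph{ordinary}. For every $t>0$,
\begin{equation}\label{ordinary}
\sum_{\substack{\Gamma\text{ ordinary tile}\\ \text{of height}\ \le x}}(\diam\Phi(\Gamma))^t=O(x^2).
\end{equation}
Indeed, by \eqref{J} only $O(x(\log x)^4)$ of these tiles meet no $D_l$, and only $O(x\log x)$ disks $D_l$ are involved. Each $D_l$ meets boundedly many cells of each generation, so by Lemma~\ref{qc}(a) it contributes at most $C\sum_n2^{-nt/K}$.

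\section{Hausdorff dimension of escaping sets}\label{dim}

We first show how the main result follows from Theorems~\ref{upper} and~\ref{exist}.

\begin{proof}[Proof of Theorem~\ref{main}]
If $T(r,f)\approx T(r,g)$, then $\lambda(f)=\lambda(g)$, so Theorem~\ref{upper} gives one inclusion. For the other, apply Theorem~\ref{exist}(1) to the function $\varphi$ given by Lemma~\ref{growth}. If $g\in\s_3$, then $c=c_0$, and hence $f\in\s_3$.
\end{proof}

In estimates of $\LL_tu(w)$ we write $x=\log|z|$ and $y=\log|w|$, where $f(z)=w$.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{upper}]
We may assume that $\lambda=\lambda(f)<\infty$. Then $\infty$ is not an asymptotic value. Let $p>\lambda-1$. By \eqref{fft}, $n(e^x,w)\le x^p$ for large $x$ and all $w$. Thus, for $s>p$ and large $R$,
\begin{equation}\label{sum}
\sum_{f(z)=w,\ |z|>R}x^{-s}\le C(\log R)^{p-s}.
\end{equation}
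Suppose that $\lambda\ge2$, let $t>p$, and put $u(z)=x^{-t}$. Since $\|f'(z)\|\ge y/3$ by \eqref{EL}, we get $\LL_tu(w)\le C(\log R)^{p-t}y^{-t}\le u(w)/2$ for large $R$. As $t>1$, Lemma~\ref{U} gives $\dim\I(f)\le t$. Hence $\dim\I(f)\le\lambda-1$.

Suppose now that $\lambda<2$, and take $p<1$. Let $z=\psi_j(\zeta)$ be a point in the sum \eqref{sum}. Then $|\zeta|\le e^{-1/m_j}$, and integrating the bound for $\chi_j'$ gives $|x-\log|a_j||\le2\log m_j+C$. As $m_j\le(\log|a_j|)^p$, it follows that $m_j\le2x^p$ if $R$ is large. Given $t>0$, choose an odd integer $q$ with $(1-p)qt>1$. Since $\sinh s\ge s^q/q!$, \eqref{EL} gives $1/\|f'(z)\|\le C(x^p/y)^q$. For $u(z)=x^{-qt}$ and large $R$ we deduce from \eqref{sum} that
$$\LL_tu(w)\le Cy^{-qt}\sum_{f(z)=w,\ |z|>R}x^{-(1-p)qt}\le\tfrac12u(w).$$
So $\dim\I(f)\le t$ for every $t>0$.
\end{proof}

\subsection{Escaping sets of prescribed dimension}

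\begin{proof}[Proof of Theorem~\ref{exist}(1)]
We use the construction of Section~\ref{presc} with special blocks of type (I). If $d=0$, we take no special blocks.

Let $d>0$ and $\gamma=\max\{0,1/d-1\}$. For a large power $m$ of $4$ put
$$X=m\big(\gamma\log m+\sqrt{\log m}\big).$$
If $d\le1$, let $\kappa=1$ and let $m\to\infty$. If $d>1$, then $d+1\le\lambda$ gives a sequence $y\to\infty$ along which $\varphi(y)\ge y^{d+1-o(1)}$. In this case take $m\in[y,4y)$ and
$$\kappa=\Big\lfloor\frac{\min\{X^{d-1},\varphi(X)/X^2\}}{\log X}\Big\rfloor=X^{d-1+o(1)}.$$
In both cases $m=X^{1+o(1)}$, $\kappa=o(X)$ and $\kappa m=o(\varphi(X)/X)$. So a subsequence $(X_\nu,\kappa_\nu,m_\nu)$ satisfies \eqref{data}. Moreover,
\begin{equation}\label{limit}
\frac{X_\nu}{m_\nu}\to\infty\quad\text{and}\quad\frac{\log(\kappa_\nu m_\nu)}{\log m_\nu+X_\nu/m_\nu}\to d.
\end{equation}
The resulting $f$ has the required singular values and, by Proposition~\ref{Tf}, the required growth. It remains to compute $\dim\I(f)$.

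\smallskip
\noindent\emph{Lower bound.} Let $0<t<d$. We have $|Q|>R_0$ on some disk about $0$, and $\zeta\mapsto\zeta^m$ maps this disk into itself. So $|G|>R_0$ on a disk of fixed radius about each inserted pole. By Lemma~\ref{qc}(a), the inserted poles satisfy $\beta_j\ge1/C$.

Fix a large $\nu$ and omit this index. There is a $\theta$ such that at least $\kappa/4$ of the poles inserted in the $\nu$-special blocks have an argument in $[\theta-\pi/4,\theta+\pi/4]$. Let $\F$ consist of the $m$ branches belonging to each of these poles, with this choice of argument, and let
$$P=\{\omega:\ X-1\le\re\omega\le X'+1,\ |\im\omega-\theta|\le\pi/2\}.$$
On $P$ we have $|\zeta|=o(1)$, because $X/m\to\infty$. By \eqref{near}, the branches in $\F$ map $P$ into its interior, and by \eqref{limit},
$$\sum_{F\in\F}\min_P|F'|^t\ge\frac{\kappa m}{4}\Big(\frac{e^{-X'/m}}{Cm}\Big)^t=\exp\Big((d-t+o(1))\Big(\log m+\frac Xm\Big)\Big)\ge1.$$
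Lemma~\ref{L} gives $\dim\I(f)\ge t$.

\smallskip
\noindent\emph{Upper bound.} Let $t>d$ and $Y=\bigcup_\nu[X_\nu,2X_\nu]$. Put $u(z)=x^{-7}$ if $x\in Y$, and $u(z)=x^{-4}$ otherwise. We show that $\LL_tu\le u/2$ for large $R$.

If $a_j$ is not inserted, then $U_j$ lies in the $\Phi$-image of boundedly many tiles around this pole. By \eqref{ordinary}, and since $\kappa_\nu m_\nu\le X_\nu^2$ for large $\nu$, the sum of $\beta_j^t$ over these poles with $\log|a_j|\le x$ is $O(x^2)$. By \eqref{near}, they contribute to $\LL_tu(w)$ at most
$$Ce^{-ty/M_0}\sum_j\beta_j^t(1+\log|a_j|)^{-4}\le Ce^{-ty/M_0},$$
which is less than $u(w)/4$ if $R$ is large.

Now consider the poles inserted in the $\nu$-special blocks, again omitting the index. Only large $\nu$ matter when $R$ is large. The corresponding sets $U_j$ lie in the images of the triangles $\Delta_k$, where $x\in[X,2X]$. By \eqref{EL} their contribution is at most
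$$\Sigma=\kappa mX^{-7}\Big(\frac2{m\sinh(y_0/m)}\Big)^t,\qquad y_0=y-\log R_0.$$
Suppose that $y\ge X$. Since $X/m$ is large, $y^7e^{-ty/m}$ decreases in this range. Using \eqref{limit} and $\log m+X/m\ge\log X$, we obtain
$$\Sigma\le C\kappa m^{1-t}e^{-tX/m}y^{-7}\le X^{-(t-d)/2}u(w).$$
Suppose that $y<X$. Then $\Sigma\le\kappa mX^{-7}\le X^{-5}$. If $y\in Y$, then $y\le\sqrt X$ by \eqref{data}. So $u(w)\ge X^{-4}$ whether or not $y\in Y$, and $\Sigma\le u(w)/X$.

Summing over large $\nu$, we find that the inserted poles contribute less than $u(w)/4$. Lemma~\ref{U} gives $\dim\I(f)\le t$. Hence $\dim\I(f)=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}(2)]
We apply the construction to $\varphi/M$, with special blocks of type (II), and with none if $d=0$. For $d>0$ write $d=2M\rho'/(2+M\rho')$, where $0<\rho'\le\rho$. Choose $X_\nu\to\infty$ with $(\log\varphi(X_\nu))/X_\nu\to\rho$. Let $\kappa_\nu=1$, and let $m_\nu$ be the largest power of $4$ not exceeding $\min\{e^{\rho'X_\nu},\varphi(X_\nu)/X_\nu^2\}$. Then $(\log m_\nu)/X_\nu\to\rho'$, and a subsequence satisfies \eqref{data} for $\varphi/M$. Call the resulting function $f_0$.

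Let $P_M$ be the Chebyshev polynomial of degree $M$. Let $L$ be the M\"obius map with $L(\pm1)=\mp1$ and $L(\infty)=\cos(\pi/M)$, except that $L(\infty)=0$ if $M=1$. Put
$$f=P_M\circ L\circ f_0.$$
The point $w_*=L^{-1}(\infty)$ lies in $(-1,1)$, so it is not a singular value of $f_0$. Thus all poles of $f$ have multiplicity $M$. There are no asymptotic values. The critical values lie in $\{\pm1,\infty\}$ if $M\ge2$ and in $\{\pm1,0\}$ if $M=1$, apart from $P_M(L(v))$ when $c<Mc_0$. Also $T(r,f)=MT(r,f_0)+O(1)\approx\varphi(\log r)$.

We examine the series in Theorem~\ref{MU} for $0<t<2$. If $R_0$ is large, the sets $U_j$ of $f$ are the components of the preimage under $f_0$ of a small neighbourhood of $w_*$. Each lies in the image of two adjacent tiles. By \eqref{ordinary}, the poles for which both tiles are ordinary give a convergent series.

There are $O(m_\nu)$ poles on the $\nu$-special tiles. For them $\sum\beta_j^2=O(1)$, since the $U_j$ are disjoint and lie in a set of bounded logarithmic area. By H\"older's inequality, $\sum\beta_j^t=O(m_\nu^{1-t/2})$. Conversely, $\Phi$ is conformal inside the special triangle $\Delta_k$. By Lemma~\ref{qc}(a) and Koebe's theorem, its derivative in the cylindrical metric is comparable to $1$ on the concentric triangle of half the size. This gives at least $m_\nu/C$ poles with $\beta_j\asymp m_\nu^{-1/2}$. So the $\nu$-special tiles contribute
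$$m_\nu^{1-t/2}\exp\big(-(t/M+o(1))X_\nu\big)$$
to the series. It therefore converges if $\rho'(1-t/2)<t/M$ and diverges if $\rho'(1-t/2)>t/M$. Theorem~\ref{MU} gives $\dim\I(f)=d$.
\end{proof}

\subsection{Escaping sets of positive area}

\begin{proof}[Proof of Theorem~\ref{area}]
Both parts rest on one estimate, valid for any $f\in\B$ which does not have the asymptotic value $\infty$. Let $f(z)=w$ with $|z|,|w|>R$, and write $z=e^{F(\log w)}$. Let $V_z$ be the image under $e^F$ of the rectangle $\{y/2<\re\omega<y,\ |\im(\omega-\log w)|<\pi\}$. For fixed $w$ the sets $V_z$ are disjoint, and by \eqref{EL} they lie within bounded distance of $z$. The rectangle has bounded hyperbolic diameter in $H$, and $|\zeta|$ is larger on it than at $\log w$. So Koebe's theorem for $\chi_j$ gives $|F'|\ge|F'(\log w)|/C$ there. For $u(z)=x^{-s}$ with $0<s<2$, and for large $R$, it follows that
\begin{equation}\label{V}
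\frac{u(z)}{\|f'(z)\|^2}\le\frac Cy\int_{V_z}u,
\end{equation}
where $C$ is absolute.

Suppose first that $f\in\B$ and $T(r,f)\le\varepsilon_0(\log r)^3$ for large $r$. Then $\infty$ is not an asymptotic value, and $n(e^x,w)\le9\varepsilon_0x^2$ for large $x$. Take $s=3/2$ and $A\ge1$. We use \eqref{EL} for the preimages with $x\le Ay$ and \eqref{V} for the others. For large $R$ this gives
$$\LL_2u(w)\le C\varepsilon_0\frac{(Ay)^{1/2}}{y^2}+\frac Cy(Ay)^{-1/2}=C\big(\varepsilon_0A^{1/2}+A^{-1/2}\big)u(w),$$
with $C$ absolute. If $A=1/\varepsilon_0$ and $\varepsilon_0$ is small, Lemma~\ref{U} shows that $\I(f)$ has zero area.

For the example we return to Section~\ref{tilings}, with $c=c_0$. Let $A\ge4$, define $e_k$ by $4^{e_k}\le Ak<4^{e_k+1}$, and put $\Lambda=2e_k$ on $B_k\setminus Z_{k+1}$ for $k\ge1$. Call $k\ge2$ \emph{regular} if $e_{k-1}=e_k=e_{k+1}$. For regular $k$, insert a pole of multiplicity $4^{e_k}$ in each of the twelve triangles of generation $0$ in $B_k$. This defines $f\in\s_3$, and the constants of Lemma~\ref{qc} are independent of $A$. In particular, the heights in $B_k$ lie between $k/C-C$ and $Ck+C$. A regular block has $O(k)$ tiles and any other block has $O(k^2)$. Each interval $[x,4x]$ contains boundedly many irregular $k$. So $n(e^x,w)=O(x^2)$ uniformly for non-real $w$, and $T(r,f)=O((\log r)^3)$.

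Fix $s\in(1-\alpha,1)$ and put $u(z)=x^{-s}$. In a triangle with an inserted pole of multiplicity $m$, the inequality $\log|G|\le y$ implies $|h|^m\ge e^{-y}$ if $y$ is large. It therefore holds only on a set of area $O(y/m)$. By Lemma~\ref{qc}(c), for large $y$,
\begin{equation}\label{low}
\int_{\{|z|>e,\ \log|f|\le y\}}u\le C\sum_{k\ge1}k^{-s}\min\Big\{1,\Big(\frac y{Ak}\Big)^\alpha\Big\}+C_A\le C\Big(\frac yA\Big)^{1-s}+C_A.
\end{equation}
Here $C$ is independent of $A$, and $C_A$ accounts for the complement of the regular blocks. By \eqref{V}, $\LL_2u(w)\le C(A^{s-1}+C_Ay^{s-1})u(w)$. Choosing first $A$ and then $R$ large, we obtain $\LL_2u\le u/2$.

Let $\mu$ be the measure with density $u$ on $\Omega=\{R<|z|<\infty\}$. For measurable $E\subset\Omega$, a change of variables gives
$$\mu\{z:\ z,\dots,f^{n-1}(z)\in\Omega,\ f^n(z)\in E\}=\int_E\LL_2^nu\le2^{-n}\mu(E).$$
Take $E=\{z\in\Omega:|f(z)|\le R\}$, which has finite measure by \eqref{low}. We see that the points whose orbits leave $\Omega$ form a set of finite measure. But $\mu(\Omega)=\infty$, because $s<1$. Next take $E=\{R<|z|<R'\}$ with $R'$ arbitrary. By the Borel--Cantelli lemma, almost every point whose orbit stays in $\Omega$ escapes. Hence $\I(f)$ has positive area.
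\end{proof}

\subsection{Asymptotically equal characteristics}

\begin{proof}[Proof of Proposition~\ref{sim}]
In this proof distances are Euclidean. If $\infty$ is an asymptotic value of $f$, then $f$ has a logarithmic singularity over $\infty$, and $\I(f)$ contains a non-degenerate continuum \cite{BRS}. So assume that it is not, and put $w_0=e^5R_0$. As $w_0$ is not a singular value, Teichm\"uller's theorem (see \cite[Proposition 7.1]{BRS}), applied to $1/(f-w_0)$, shows that the integrated counting function $N(r)$ of the $w_0$-points equals $T(r,f)+O(1)$.

\smallskip
\noindent\emph{Many separated $w_0$-points.} The square of the spherical derivative of $\wp$ is the Laplacian of $b|z|^2+V(z)$, with $b>0$ and $V$ smooth and doubly periodic. By Green's formula, $T(r,g)=2bI(r)+O(1)$, where $I(r)$ is the mean of $|\exp(e^z)|^2$ over $\{|z|=r\}$. Now $\log I$ is convex in $\log r$, and $\log I(r)\ge2e^{r/2}-C$. Hence $rI'(r)/I(r)\ge e^{r/3}$ for large $r$.

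Fix a large $r$ and put $\delta=e^{-r/4}$. It follows that $N(r'e^\delta)>2N(r')$ for $r\le r'\le2r$. So $N$ is not an affine function of the logarithm of the radius on $[r'e^{-\delta},r'e^\delta]$, and the corresponding annulus contains a $w_0$-point. Thus $\{r\le|z|\le2r\}$ contains at least $1/(C\delta)$ such points with mutual distances at least $r\delta$.

\smallskip
\noindent\emph{A local estimate.} We claim that there is $C_2$, depending only on $f$, such that every $w_0$-point $z$ satisfies
\begin{equation}\label{local}
\sum_{f(z')=w_0,\ |z'-z|\le C_2\delta}\frac1{|f'(z')|}\ge\frac\delta{C_2}.
\end{equation}
Remove from $\hc$ small open disks about the singular values, with disjoint closures not containing $w_0$, and let $\Omega$ be the remaining set. On $f^{-1}(\Omega)$, let $s(\zeta)$ be the reciprocal of the spherical derivative of $f$. Apply Koebe's theorem to inverse branches, continued along paths of bounded length in $\Omega$. We obtain $C_1$ such that $s\asymp s(\zeta)$ on the part of $D(\zeta,s(\zeta)/C_1)$ in $f^{-1}(\Omega)$, and such that $D(\zeta,C_1s(\zeta))$ contains a $w_0$-point $z'$ with $s(z')\asymp s(\zeta)$.

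If $s(\zeta)>C_1\delta$ for some $\zeta\in D(z,\delta)\cap f^{-1}(\Omega)$, the term $z'=z$ already gives \eqref{local}. Otherwise, the points $z'$ associated with such $\zeta$ lie within $C\delta$ of $z$. Every circle about $z$ meets $f^{-1}(\Omega)$, because the components of the preimages of the removed disks are simply connected and do not contain $z$. So the disks $D(z',Cs(z'))$ meet all circles about $z$ of radius less than $\delta$. Their diameters add up to at least $\delta$, and \eqref{local} follows again.

\smallskip
\noindent\emph{Conclusion.} Let $0<t<1$. By \eqref{local} and the first step, the sum of $|f'(z)|^{-t}$ over the $w_0$-points in $\{r/2\le|z|\le3r\}$ is at least $\delta^{t-1}/C$. For each such $z$ let $F_z$ be a branch with $F_z(\log w_0)=\log z$, and put $X=\log r$. We can choose $\theta\in[0,2\pi)$ and the determinations of the logarithm so that the points with $|\im F_z(X)-\theta|\le\pi/4$ carry at least a quarter of this sum. Let $\F$ be the set of their branches, and let
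$$P=\{\omega:\ |\re\omega-X|\le\sqrt X,\ |\im\omega-\theta|\le\pi/2\}.$$
By \eqref{EL}, $\re F_z(X)=X+O(\log X)$ and $\diam F_z(P)=O(X^{-1/2})$. So these branches map $P$ into its interior. They are univalent on unit disks in $H$, and Koebe's theorem along a chain of $O(X)$ such disks gives $\min_P|F_z'|\ge r^{-C}/|f'(z)|$. Therefore
$$\sum_{F\in\F}\min_P|F'|^t\ge r^{-C}e^{(1-t)r/4}\ge1$$
for large $r$. By Lemma~\ref{L}, $\dim\I(f)\ge t$ for every $t<1$.
\end{proof}

\end{document}
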